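\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cN}{{\cal N}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Environments that preserve the topological phase of a bipartite system: a classification in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which environments leave unchanged the geometric phase of every maximally entangled state of two $d$-level systems under every cyclic local driving. We allow any Lindblad generator with one-body jump operators, so that common baths and residual interactions are included. For qubits, the phase is uncorrected if and only if there is no residual interaction and the Kossakowski matrix is real. For $d\ge3$, it is uncorrected if and only if the generator consists of independent depolarizing noises. We also find all generators for which the eigenvector that carries the phase stays maximally entangled. Exactly one more family appears. It exists only for $d=4$, and its correction to the phase is nonzero but at least of sixth order in the noise strength. Finally, we treat the non-Markovian spin-boson and spin-spin models for an arbitrary maximally entangled initial state.
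\end{abstract}

\maketitle

\section{Introduction}

Geometric phases are attractive for quantum information processing because they depend on the path of a state and not on how fast it is traversed. For a maximally entangled state (MES) under local operations, even the details of the path drop out. A cyclic evolution of two qubits gives a phase $0$ or $\pi$, fixed by the homotopy class of a loop in $SO(3)$ \cite{milman}. Two $d$-level systems acquire a multiple of $2\pi/d$ \cite{OK}. Both effects have been observed \cite{exp}, and Oxman and Khoury expected the fractional values to be especially resistant to noise \cite{OK}.

To test this expectation one needs a geometric phase for open systems. We use the kinematic definition of Tong {\it et al.} \cite{Tong}. For a pure initial state $\psi_0$ it reads
\begin{equation}
\phi_G=\arg\langle\chi(0)|\chi(1)\rangle+i\int_0^1 ds\,\langle\chi|\partial_s\chi\rangle \pmod{2\pi}.
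\label{GP}
\end{equation}
Here $s\in[0,1]$ parametrizes the evolution, and $\chi(s)$ is the normalized eigenvector of the reduced density matrix $\rho(s)$ that starts at $\psi_0$. Following Ref.~\cite{OKLV}, we call $\chi$ the effective state. We write $\phi_G=\phi_G^U+\delta\phi_G$, where $\phi^U_G$ is the phase produced by the local driving alone.

Lombardo and Villar \cite{LV} computed $\phi_G$ for two qubits dephased by a bosonic or a spin bath. They found $\delta\phi_G=0$ for two Bell states, and attributed this to the topological character of the phase of a MES. Oxman {\it et al.} \cite{OKLV} later solved a dephasing model for two qutrits, in which the effective state does not stay maximally entangled. Mechanisms of robustness have also been identified in Jaynes--Cummings models \cite{Viotti,Zynda} and, through an antiunitary symmetry, in the Tavis--Cummings model \cite{TC}. Reference~\cite{Zynda} suggests that protection should be understood through symmetries of the full Liouvillian. Each of these works treats a particular Hamiltonian and a particular type of noise. To our knowledge, the set of environments that preserve the topological phase has not been determined, even for qubits.

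In this paper we determine that set, in every dimension, among Markovian environments with one-body jump operators. The conditions are necessary and sufficient, and the protection they give is exact. They show that maximal entanglement does not by itself protect the phase. For qubits the protection comes from time reversal, and for $d\ge3$ only isotropic noise is harmless.

Section~\ref{markov} presents the model and the classification. Section~\ref{memory} deals with qubits in environments with memory, including the two models of Ref.~\cite{LV}. Section~\ref{concl} contains the conclusions. The classification is proved in two appendices.

\section{Bipartite Markovian Model}
\label{markov}

Let $T_j$, $j=1,\dots,d^2-1$, be traceless Hermitian matrices with $\tr T_jT_k=\delta_{jk}$, and let $F_\mu$ run over the operators $T_j\otimes I$ and $I\otimes T_j$. The environment is described by the generator \cite{GKSL}
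\begin{equation}
\cL(\rho)=-i[H_0,\rho]+\sum_{\mu\nu}C_{\mu\nu}\Big(F_\mu\rho F_\nu-\tfrac12\{F_\nu F_\mu,\rho\}\Big),
\qquad H_0=\sum_{jk}h_{jk}\,T_j\otimes T_k .
\label{L}
\end{equation}
The Kossakowski matrix $C\ge0$ is arbitrary. Its diagonal blocks $C^{11}$ and $C^{22}$ define one-particle dissipators $\cD_1$ and $\cD_2$, while $C^{12}$ describes a shared bath. The term $H_0$ is any direct or bath-induced interaction. Local level shifts are counted as part of the driving.

A {\it protocol} is an evolution
\begin{equation}
\partial_s\rho=-i[H_1(s)\otimes I+I\otimes H_2(s),\rho]+v(s)\,\cL(\rho),
\qquad \rho(0)=|\psi_0\rangle\langle\psi_0| ,
\label{protocol}
\end{equation}
where $\psi_0$ is a MES. The traceless Hamiltonians $H_{1,2}$ and the function $v\ge0$ are piecewise continuous. Physical time advances as $dt=v\,ds$, so the duration is $\tau=\int_0^1v\,ds$, and intervals with $v=0$ are instantaneous pulses.

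Let $U(s)\in SU(d)\otimes SU(d)$ be the propagator of the driving. The protocol is {\it cyclic} if $U(1)\psi_0\propto\psi_0$. A MES acquires no dynamical phase under this driving, so in that case $U(1)\psi_0=e^{i\phi^U_G}\psi_0$.

\subsection{Geometric phase and entanglement of the effective state}

We first check that Eq.~(\ref{GP}) is well defined. The state $\tilde\rho=U^\dagger\rho U$ obeys
\begin{equation}
\partial_s\tilde\rho=v\,\cL_{U(s)}(\tilde\rho),\qquad \cL_U(\rho)=U^\dagger\cL(U\rho U^\dagger)U .
\label{rot}
\end{equation}
Put $K=\sum C_{\mu\nu}F_\nu F_\mu$. For any state $\sigma$ we have $\|\cL_U(\sigma)\|_1\le2\|H_0\|+2\|K\|$. Integrating Eq.~(\ref{rot}) gives
\begin{equation}
\langle\psi_0|\tilde\rho(s)|\psi_0\rangle\ge1-\tau(\|H_0\|+\|K\|)>\frac12
\quad\mbox{for}\quad \tau<\tau_*\equiv\frac1{2(\|H_0\|+\|K\|)} .
\label{fid}
\end{equation}
The largest eigenvalue then exceeds $1/2$. It is therefore simple, and its eigenvector is the effective state. Moreover $U^\dagger\chi$ is never orthogonal to $\psi_0$, since otherwise $\tr\tilde\rho>1$.

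We distinguish two degrees of robustness.
\begin{itemize}
\item $\cL$ is {\it protecting} if, for some $\tau_0\in(0,\tau_*]$, every cyclic protocol with $\tau<\tau_0$ has $\delta\phi_G=0$.
\item $\cL$ is {\it topological} if, for some $\tau_0\in(0,\tau_*]$, the effective state is a MES throughout every protocol with $\tau<\tau_0$.
\end{itemize}
Instantaneous pulses are only a convenience. For $\tau<\tau_*$, both $\chi$ and the phase of a cyclic protocol are continuous under $v\to v+\epsilon$. The two classes are thus unchanged if only $v>0$ is allowed.

The name ``topological'' comes from an observation of Ref.~\cite{OK}. If $\chi(s)$ is always a MES, its phase can be chosen so that $\chi(s)=(V(s)\otimes I)\psi_0$, with $V(s)\in SU(d)$ continuous and $V(0)=I$. Then $\langle\chi|\partial_s\chi\rangle=\tr(V^\dagger\partial_sV)/d=0$, and
\begin{equation}
\phi_G=\arg\tr V(1).
\label{trV}
\end{equation}
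Whenever the effective state returns to its initial ray, $V(1)$ is in the center of $SU(d)$ and $\phi_G$ is a multiple of $2\pi/d$. The next lemma shows that this rigidity is lost in all other cases.

\medskip\noindent{\bf Lemma 1.} {\it If $\cL$ is not topological, there are cyclic protocols of arbitrarily short duration that share the same $\psi_0$, $U(1)$ and $\rho(1)$, and whose geometric phases fill an interval. In particular, every protecting generator is topological.}

\medskip\noindent{\it Proof.} Stop a short protocol at a point where $\chi$ is not a MES, and append a pulse that undoes $U$. The result is cyclic. The first marginal $\varrho$ of its final effective state has extreme eigenvalues differing by some $\Delta>0$.

Now append the pulse $e^{-2\pi iuX}\otimes I$, $u\in[0,1]$, where $X=|e\rangle\langle e|-|e'\rangle\langle e'|$ with $e,e'$ orthonormal. This is a closed loop in $SU(d)$, so $U(1)$ and $\rho(1)$ do not change. By Eq.~(\ref{GP}) it adds $2\pi\tr(\varrho X)$ to the phase. As $e$ and $e'$ vary, this takes every value in $[-2\pi\Delta,2\pi\Delta]$. $\square$

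\subsection{Classification of the environments}

Two kinds of dissipator enter the result. Let $\Pi(\rho)=\rho-I\tr\rho/d$. A dissipator is {\it depolarizing} if it equals $-\kappa\Pi$ with $\kappa\ge0$.

For $d=4$, take five anticommuting Hermitian Dirac matrices $\Gamma_1,\dots,\Gamma_5$. Define $J_{a6}=\Gamma_a$, and $J_{ab}=i\Gamma_a\Gamma_b$ for $a<b\le5$. We call a dissipator {\it spinorial} if, in some orthonormal basis,
\begin{equation}
\cD(\rho)=\sum_{1\le a<b\le6}(u_a+u_b)\,(J_{ab}\,\rho\,J_{ab}-\rho),
\label{spinorial}
\end{equation}
where $u_1,\dots,u_6$ are real and $u_a+u_b\ge0$ for $a\ne b$. Equal $u_a$ give depolarizing noise. An anisotropic example is $\sum_{a=1}^5(\Gamma_a\rho\Gamma_a-\rho)$.

\medskip\noindent{\bf Theorem.} {\it Let $d\ge2$, let $\cL$ be given by Eq.~(\ref{L}), and consider the conditions
\begin{enumerate}
\item[(i)] $d=2$, $H_0=0$, and $C$ is real;
\item[(ii)] $H_0=0$, $C^{12}=0$, and $\cD_1,\cD_2$ are depolarizing;
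\item[(iii)] $d=4$, $H_0=0$, $C^{12}=0$, and $\cD_1,\cD_2$ are spinorial.
\end{enumerate}
Then $\cL$ is protecting if and only if (i) or (ii) holds. It is topological if and only if (i), (ii) or (iii) holds. In each case one can take $\tau_0=\tau_*$. In case (iii), $\delta\phi_G=O(\tau^6)$ uniformly over all cyclic protocols.}

\medskip
Necessity is proved in Appendix~\ref{nec}, up to the analysis of $d=4$. Appendix~\ref{suf} completes that analysis and proves sufficiency.

For qubits, a real $C$ is the generator of classical white-noise fields, with any anisotropy and any correlation between the two sites. Amplitude damping is excluded. For $d\ge3$, any correlation between the sites is excluded, and so is every nonzero pure dephasing. The second claim also holds for $d=4$, because a nonzero dissipator (\ref{spinorial}) always contains two anticommuting jump operators. The loss of maximal entanglement found in one qutrit model in Ref.~\cite{OKLV} is therefore an instance of a general obstruction. For qutrits it occurs, under a suitable driving, for every generator outside (ii).

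The theorem can also be read as a statement about channels. When the noise acts on one side only, the effective state represents the leading Kraus operator of the channel \cite{LK}. This operator stays proportional to a unitary under all short driven evolutions exactly for unital qubit noise, depolarizing noise and spinorial noise.

\section{Bipartite Two-Level System in Environments with Memory}
\label{memory}

For qubits, the sufficient condition does not need the Markov approximation. Let $\Theta\psi=(\sigma_y\otimes\sigma_y)\psi^*$ be time reversal. It satisfies $\Theta^2=1$, commutes with $SU(2)\otimes SU(2)$, and reverses every one-qubit Pauli operator. Hence a state commutes with $\Theta$ exactly when both of its marginals are maximally mixed \cite{HH}. A vector is a MES exactly when it is fixed by $\Theta$ up to a phase \cite{HW}. We combine these facts with the standard quantization of Berry phases by an antiunitary symmetry \cite{Hatsugai}; see Ref.~\cite{TC} for a recent related use.

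\medskip\noindent{\bf Lemma 2.} {\it Let $\rho(s)$ be a continuous, piecewise $C^1$ path of two-qubit states that starts at a MES $\psi_0$ and commutes with $\Theta$. As long as its eigenvalue is simple, the effective state is a MES, and $\phi_G\in\{0,\pi\}$ whenever it is defined. If a cyclic local evolution $U(s)$ satisfies $\langle\psi_0|U^\dagger\rho U|\psi_0\rangle>1/2$ for all $s$, then $\phi_G=\phi_G^U$.}

\medskip\noindent{\it Proof.} A simple eigenspace is invariant under $\Theta$, so we can choose $\Theta\chi=\chi$ continuously, with $\psi_0=\chi(0)$. Inner products of vectors fixed by $\Theta$ are real. Thus $\langle\chi|\partial_s\chi\rangle=0$, and $\phi_G=\arg\langle\psi_0|\chi(1)\rangle\in\{0,\pi\}$.

Under the last hypothesis, the real function $\langle\psi_0|U^\dagger\chi\rangle$ never vanishes, by the argument after Eq.~(\ref{fid}). It starts at $1$, so it stays positive. Then $\langle\psi_0|\chi(1)\rangle=e^{i\phi_G^U}\langle\psi_0|U(1)^\dagger\chi(1)\rangle$ has argument $\phi_G^U$. $\square$

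\medskip
The lemma covers classical fluctuating local fields with arbitrary statistics and memory, because a mixture of local unitaries keeps the marginals maximally mixed. We now turn to the two quantum baths of Ref.~\cite{LV}. In both, $\hbar=1$ and
\begin{equation}
H_S=\tfrac12\Omega_1\sigma_z^1+\tfrac12\Omega_2\sigma_z^2+\gamma\,\sigma_z^1\sigma_z^2 .
\end{equation}

\subsection{Spin-boson model}

Here $H_I=\sum_n(\lambda_n\sigma_z^1+g_n\sigma_z^2)(a_n+a_n^\dagger)$ and $H_B=\sum_n\omega_na_n^\dagger a_n$. The bath starts uncorrelated with the system, at inverse temperature $\beta$.

Label the basis by $z=(z_1,z_2)$ with $z_i=\pm1$, and put $k_n(z)=\lambda_nz_1+g_nz_2$. In the interaction picture and for given $z$, mode $n$ is displaced by $k_n(1-e^{i\omega_nt})/\omega_n$ and acquires the phase $k_n^2(\omega_nt-\sin\omega_nt)/\omega_n^2$. Averaging over the bath gives the exact reduced density matrix
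\begin{align}
\rho_{zz'}(t)&=\rho_{zz'}(0)\,e^{-i(\varphi_z-\varphi_{z'})}D_{zz'},\qquad
\varphi_z=\tfrac12(\Omega_1z_1+\Omega_2z_2)t+\theta z_1z_2,\nonumber\\
\theta(t)&=\gamma t-2\sum_n\lambda_ng_n\frac{\omega_nt-\sin\omega_nt}{\omega_n^2},\\
D_{zz'}&=\exp\Big[-\sum_n[k_n(z)-k_n(z')]^2\,\frac{1-\cos\omega_nt}{\omega_n^2}\coth\frac{\beta\omega_n}2\Big].\nonumber
\end{align}
The angle $\theta$ contains the well-known interaction mediated by a common bath \cite{Braun}.

The amplitudes of any MES satisfy $|\psi_{++}|^2=|\psi_{--}|^2=q_0/2$ and $|\psi_{+-}|^2=|\psi_{-+}|^2=(1-q_0)/2$ for some $q_0\in[0,1]$. The matrix $|\psi_z|D_{zz'}|\psi_{z'}|$ has positive entries on its support and is invariant under $(z,z')\to(-z,-z')$. By the Perron--Frobenius theorem, its largest eigenvalue is simple, with a positive eigenvector that has the same symmetry. Let $q(t)$ be the weight of this eigenvector on $z_1z_2=1$. The effective state is this eigenvector multiplied by the phases $e^{i\arg\psi_z-i\varphi_z}$, and Eq.~(\ref{GP}) gives
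\begin{equation}
\phi_G=\arg\Big[\sqrt{q_0q}\,e^{-i\theta}\cos\frac{(\Omega_1+\Omega_2)t}2
+\sqrt{(1-q_0)(1-q)}\,e^{i\theta}\cos\frac{(\Omega_1-\Omega_2)t}2\Big]+\int_0^tdt'\,(2q-1)\,\dot\theta .
\label{SB}
\end{equation}
For a MES, $\psi_{++}\psi_{--}$ and $-\psi_{+-}\psi_{-+}$ have the same phase. The concurrence of the effective state is therefore
\begin{equation}
{\cal C}=\big|qe^{-2i\theta}+(1-q)e^{2i\theta}\big|=\sqrt{1-4q(1-q)\sin^22\theta}.
\end{equation}

The Bell states of Ref.~\cite{LV} have $q=q_0\in\{0,1\}$. They are eigenstates of $\sigma_z^1\sigma_z^2$, and $\theta$ cancels in Eq.~(\ref{SB}). For every other MES, ${\cal C}<1$ whenever $\sin2\theta\ne0$. The pulse of Lemma~1 can then shift the phase by any amount up to $2\pi\sqrt{1-{\cal C}^2}$.

A correction also appears without pulses. Take $\gamma=0$, $\Omega_1=\Omega_2$, $q_0\ne1/2$, and the time $\tau=2\pi/(\Omega_1+\Omega_2)$ used in Ref.~\cite{LV}. The isolated system has phase $0$ or $\pi$. To second order in $\lambda_n$ and $g_n$, Eq.~(\ref{SB}) gives
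\begin{equation}
\delta\phi_G\approx-\frac{4q_0(1-q_0)}{2q_0-1}\,\theta(\tau).
\end{equation}
So the vanishing correction found for the Bell states does not extend to all MES, even within the same model.

\subsection{Spin-spin model}

Here $H_I=\sum_i(\varepsilon_i\sigma_z^1+\lambda_i\sigma_z^2)\sigma_{zi}$ and $H_B=\sum_ih_i\sigma_{xi}$. Let $\Theta_B$ be complex conjugation followed by $\prod_i\sigma_{zi}$. It reverses $\sigma_{xi}$ and preserves $\sigma_{yi}$ and $\sigma_{zi}$.

For $\gamma=0$, the antiunitary $\Theta\otimes\Theta_B$ anticommutes with the total Hamiltonian, including any local driving. It therefore commutes with the propagator. If the bath starts in a product state with $\langle\sigma_{xi}\rangle=0$, the initial state is invariant too, and $\rho(t)$ commutes with $\Theta$ at all times. Lemma~2 then applies to every MES, for any driving, any couplings and any number of bath spins.

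\section{Conclusions}
\label{concl}

We have classified the generators (\ref{L}) that preserve the topological phase of maximally entangled pairs. The qubit phase survives exactly when the noise acts like classical local fields. The underlying reason is time reversal, which also works in environments with memory. The fractional phases of qudits survive only independent depolarizing noise. Dimension four admits one further family, which keeps the effective state maximally entangled and changes the phase only at sixth or higher order.

These statements concern robustness for all MES and all local drivings, under a generator that does not depend on the driving. A particular state with a particular driving can be robust in other environments, as the Bell states of Ref.~\cite{LV} are. Two-body jump operators, and necessary conditions for general environments with memory, are not covered here.

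\appendix

\section{Derivation of the necessary conditions}
\label{nec}

Let $\psi=d^{-1/2}\sum_a|aa\rangle$ and $E_{ab}=|a\rangle\langle b|$. We use
\begin{equation}
(I\otimes Y)\psi=(Y^\top\otimes I)\psi,\qquad
P\equiv|\psi\rangle\langle\psi|=\frac1d\sum_{ab}E_{ab}\otimes E_{ab}=\frac{I\otimes I}{d^2}+\frac1d\sum_jT_j\otimes T_j^\top .
\label{P}
\end{equation}
As is usual in the control of open systems \cite{Dirr}, we consider the real Lie algebra $\fg$ generated by all the $\cL_U$. It is invariant under local unitary conjugation, so it also contains the group averages of its elements.

\subsection{Two tests}

\noindent{\bf Lemma 3.} {\it Let $f$ be a smooth function on the Hermitian operators near $P$. Suppose that, for all $n\ge0$ and all local $U_1,\dots,U_n$,
\[
f\big(e^{t_n\cL_{U_n}}\cdots e^{t_1\cL_{U_1}}P\big)=0\quad\mbox{for all small }t_i\ge0 .
\]
Then, for every $\cY\in\fg$, all derivatives of $f(e^{t\cY}P)$ vanish at $t=0$.}

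\medskip\noindent{\it Proof.} Define $(\partial_\cY f)(\rho)=\frac{d}{dt}f(e^{t\cY}\rho)|_{t=0}$. Differentiating the hypothesis once in each $t_i$ gives $(\partial_{\cL_{U_1}}\cdots\partial_{\cL_{U_n}}f)(P)=0$. The map $\cY\mapsto\partial_\cY$ is linear, and $[\partial_\cY,\partial_{\cY'}]=\partial_{[\cY',\cY]}$. So for $\cY\in\fg$, every power of $\partial_\cY$ is a linear combination of such products. $\square$

\medskip
Assume from now on that $\cL$ is topological. The states in Lemma~3 are the states $\tilde\rho$ of protocols that alternate pulses with undriven evolution. The lemma therefore applies to $f(\rho)=\tr_2|\chi\rangle\langle\chi|-I/d$, where $\chi$ is the leading eigenvector of $\rho$.

Define the matrix $w(\cY)$ by $\cY(P)\psi=(w(\cY)\otimes I)\psi$. The leading eigenvector of $e^{t\cY}P$ is $\psi+t(1-P)\cY(P)\psi+O(t^2)$. If $\cY(P)\psi=0$, it is $\psi+\frac12t^2(1-P)\cY^2(P)\psi+O(t^3)$. Since the first marginal of $(A\otimes I)\psi$ is $AA^\dagger/d$, every $\cY\in\fg$ passes two tests:
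\begin{align}
&w(\cY)+w(\cY)^\dagger\in\mathbb{R}I, \label{t1}\\
&w(\cY)=0\ \Longrightarrow\ w(\cY^2)+w(\cY^2)^\dagger\in\mathbb{R}I. \label{t2}
\end{align}

Write $\cL=\cD_1\otimes\id+\id\otimes\cD_2+\cL_{12}$. Averaging over the unitaries of particle $k$ removes $\cL_{12}$ and turns $\cD_k$ into $-\kappa_k\Pi$, with $\kappa_k=d\tr C^{kk}/(d^2-1)$. Taking differences of these averages, we find that $\fg$ contains each of
\begin{equation}
\cL_0=-\kappa_1\Pi\otimes\id-\kappa_2\,\id\otimes\Pi,\qquad
(\cD_1+\kappa_1\Pi)\otimes\id,\qquad \id\otimes(\cD_2+\kappa_2\Pi),\qquad \cL_{12}.
\end{equation}

\subsection{Terms that couple the two particles}

For traceless Hermitian $X$ and $Y$, acting on the first and second particle respectively, define
\[
{\cal H}_{X,Y}(\rho)=-i[XY,\rho],\qquad {\cal E}_{X,Y}(\rho)=-[X,[Y,\rho]],\qquad {\cal M}_{X,Y}(\rho)=i(X\rho Y-Y\rho X).
\]
With $C^{12}=c+ib$, where $c$ and $b$ are real, we have $\cL_{12}=\sum_{jk}(h_{jk}{\cal H}+c_{jk}{\cal E}+b_{jk}{\cal M})_{T_j,T_k}$.

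Local conjugation acts on $h$, $c$ and $b$ by the same product of adjoint representations. This representation is absolutely irreducible, so by Burnside's theorem its matrices span all real linear maps. Hence
\begin{equation}
h_{jk}{\cal H}_{X,Y}+c_{jk}{\cal E}_{X,Y}+b_{jk}{\cal M}_{X,Y}\in\fg\qquad\mbox{for all }j,k,X,Y.
\label{cross}
\end{equation}
Put $Z=Y^\top$. One-body expectation values vanish in $\psi$, so this element has $w=-(c_{jk}+ih_{jk})XZ$ up to a multiple of $I$. Test (\ref{t1}) requires $c_{jk}\{X,Z\}+ih_{jk}[X,Z]\in\mathbb{R}I$ for all $X$ and $Z$. Exchanging $X$ and $Z$ shows that each term is separately in $\mathbb{R}I$. Thus $h=0$. For $d\ge3$, the choice $X=Z=E_{11}-E_{22}$ also gives $c=0$.

It remains to exclude $b\ne0$. Suppose $b\neq0$. Positivity of $C$ then gives $\kappa_1,\kappa_2>0$. With $\ad_X=-i[X,\cdot]$ and $a_X=\{X,\cdot\}$,
\[
{\cal M}_{X,Y}=\tfrac12(a_X\otimes\ad_Y-\ad_X\otimes a_Y),\qquad {\cal E}_{X,Y}=\ad_X\otimes\ad_Y .
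\]
Split $a_X=a_X^++a_X^-+\Pi a_X\Pi$, where
\[
a_X^+(A)=\frac2d\,X\tr A,\qquad a_X^-(A)=\frac2d\,I\tr(XA).
\]
Then $[\Pi,a_X^\pm]=\pm a_X^\pm$, while $\ad_X$ and $\Pi a_X\Pi$ commute with $\Pi$. Under $[\cL_0,\cdot\,]$, the terms $a_X^\pm\otimes\ad_Y$ have eigenvalues $\mp\kappa_1$, the terms $\ad_X\otimes a_Y^\pm$ have eigenvalues $\mp\kappa_2$, and the other terms have eigenvalue $0$. Each eigencomponent of (\ref{cross}) belongs to $\fg$.

{\it Case $\kappa_1\ne\kappa_2$.} Here $a_X^-\otimes\ad_Y\in\fg$. By Eq.~(\ref{P}), it has $w=-2i[X,Z]/d^2$. This is Hermitian, traceless and in general nonzero, which contradicts (\ref{t1}).

{\it Case $\kappa_1=\kappa_2$.} Let $x_1,x_2,x_3$ be the Pauli matrices on the first two levels, and let $y_j=-x_{j+1}^\top$, with indices modulo $3$. Then $\ad_{x_j}x_k=2\epsilon_{jkl}x_l$, and likewise for the $y_j$. The algebra $\fg$ contains both maps
\[
\cN^\pm=\sum_{j=1,2}\big(a^\pm_{x_j}\otimes\ad_{y_j}-\ad_{x_j}\otimes a^\pm_{y_j}\big).
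\]
The range of $\cN^-$ consists of one-body operators, which $\cN^-$ annihilates. So $(\cN^-)^2=0$, and $\fg$ contains $[[\cN^-,\cN^+],\cN^-]=2\cN^-\cN^+\cN^-$.

Put $o=x_3\otimes I+I\otimes y_3$ and $o'=x_1\otimes I+I\otimes y_2$. Direct substitution gives
\begin{align*}
\cN^-(x_2\otimes y_1)&=-\cN^-(x_1\otimes y_2)=-\frac8d\,o, &
\cN^+o&=8(x_2\otimes y_1-x_1\otimes y_2),\\
\cN^-(x_3\otimes y_2+x_1\otimes y_3)&=-\frac8d\,o', &
\cN^+o'&=4(x_3\otimes y_2+x_1\otimes y_3).
\end{align*}
By Eq.~(\ref{P}), $P=-\frac1{2d}(x_2\otimes y_1+x_3\otimes y_2+x_1\otimes y_3)$ plus terms annihilated by $\cN^-$. Therefore
\[
\cN^-\cN^+\cN^-P=-\frac{128}{d^3}(4o+o'),\qquad (4o+o')\psi=3\big((x_3-x_1)\otimes I\big)\psi .
\]
This again contradicts (\ref{t1}).

We conclude that $H_0=0$, that $C^{12}$ is real for $d=2$, and that $C^{12}=0$ for $d\ge3$.

\subsection{One-particle terms}

By symmetry it is enough to treat $\cY=\cD_1+\kappa_1\Pi$, and we omit the factor $\otimes\,\id$. We may assume $\kappa_1>0$, since otherwise $\cD_1=0$. For a map acting on the first particle, Eq.~(\ref{P}) gives
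\begin{equation}
w(\cY)=\frac1d\sum_{ab}\cY(E_{ab})E_{ba}.
\label{w}
\end{equation}

The commutator with $\cL_0$ shows that $\fg$ contains $[\Pi,\cY]$, which is the map $A\mapsto\cD_1(I)\tr A/d$. Its $w$ is $\cD_1(I)/d^2$, which is Hermitian and traceless. So (\ref{t1}) forces $\cD_1(I)=0$. For $d=2$, the equation $\cD_1(I)=\sum C^{11}_{jk}[T_j,T_k]=0$ says that $C^{11}$ is real. This proves that (i) is necessary for qubits.

Let $d\ge3$. Since the $T_j$ are traceless, Eq.~(\ref{w}) gives $w(\cY)=-\frac12\Pi(\sum C^{11}_{jk}T_kT_j)$. This is Hermitian and traceless, so (\ref{t1}) gives $w(\cY)=0$.

Represent $\cY$ by the Hermitian operator
\[
\Upsilon=\sum_{ab}\cY(E_{ab})\otimes E_{ba},\qquad \cY(A)=\tr_2[\Upsilon(I\otimes A)].
\]
Conjugating $\cY$ by $V$ conjugates $\Upsilon$ by $V\otimes V$. Let $\mathbb F$ be the swap. The conditions $\cY(I)=0$, $\tr\cY(A)=0$ and $w(\cY)=0$ say that both partial traces of $\Upsilon$ and of $\Upsilon\mathbb F$ vanish. Thus $\Upsilon$ is a totally traceless tensor with two upper and two lower indices.

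We use the classical decomposition of such tensors \cite{Koike}. Fixing the symmetry of the upper pair and of the lower pair gives four inequivalent irreducible representations of $SU(d)$. Their highest weights are $(2,0,\dots,0,-2)$, $(2,0,\dots,0,-1,-1)$, its dual $(1,1,0,\dots,0,-2)$, and $(1,1,0,\dots,0,-1,-1)$. The last is absent for $d=3$. The Hermitian tensors therefore split into inequivalent real irreducible spaces
\[
W_+\oplus W_0\oplus W_- .
\]
Here $W_+$ is supported on the symmetric subspace of $\mathbb C^d\otimes\mathbb C^d$, $W_-$ is supported on the antisymmetric subspace, and $W_0$ is off-diagonal between them.

If $\Upsilon$ has a nonzero component in one of these spaces, then $\fg$ contains the whole space, and every element of it must pass (\ref{t2}). We test one element $\cY'$ of each, with tensor $\Upsilon'$.

\begin{itemize}
\item In $W_+$, take $\Upsilon'=|11\rangle\langle22|+{\rm h.c.}$ Then $\cY'$ exchanges $E_{12}$ and $E_{21}$, and
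\[
d\,w(\cY'^2)=E_{11}+E_{22}.
\]
\item In $W_0$, take $\Upsilon'=|11\rangle(\langle23|-\langle32|)+{\rm h.c.}$ Then $E_{31}\mapsto E_{12}\mapsto-E_{31}$ and $E_{13}\mapsto E_{21}\mapsto-E_{13}$, and
\[
d\,w(\cY'^2)=-(2E_{11}+E_{22}+E_{33}).
\]
\item In $W_-$, take $\Upsilon'=(|12\rangle-|21\rangle)(\langle34|-\langle43|)+{\rm h.c.}$ Then $E_{13}\leftrightarrow E_{42}$, $E_{31}\leftrightarrow E_{24}$, $E_{14}\leftrightarrow-E_{32}$ and $E_{41}\leftrightarrow-E_{23}$, and
\[
d\,w(\cY'^2)=2(E_{11}+E_{22}+E_{33}+E_{44}).
\]
\end{itemize}
In each case the matrix units not listed are annihilated. The first two results are not multiples of $I$ for any $d\ge3$. The third is a multiple of $I$ only for $d=4$.

Hence $\cD_1=-\kappa_1\Pi$ for $d=3$ and for $d\ge5$, which gives (ii). For $d=4$ we obtain $\cD_1\in\mathbb R\Pi\oplus W_-$. The same holds for $\cD_2$.

\section{Derivation of the sufficient conditions, and the case $d=4$}
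\label{suf}

\subsection{Conditions (i) and (ii)}

Under (i), $\cL(\rho)=-\frac12\sum C_{\mu\nu}[F_\mu,[F_\nu,\rho]]$ with real coefficients. Both $\cL$ and the driving term commute with $\rho\mapsto\Theta\rho\Theta^{-1}$, so $\rho(s)$ commutes with $\Theta$. Lemma~2 and Eq.~(\ref{fid}) then show that $\cL$ is topological and protecting, with $\tau_0=\tau_*$.

Under (ii), $\tilde\rho$ is a mixture of $|\psi_0\rangle\langle\psi_0|$, with positive weight, and the maximally mixed state. Hence $\chi=U\psi_0$ at all times.

\subsection{Identification of the spinorial family}

Let $d=4$. For a real antisymmetric $6\times6$ matrix $A$, put $J(A)=\sum_{a<b}A_{ab}J_{ab}$. By the isomorphism $SU(4)\cong{\rm Spin}(6)$, this is a bijection onto the traceless Hermitian matrices, and $VJ(A)V^\dagger=J(OAO^\top)$, where $V\mapsto O$ is the double cover of $SO(6)$.

For real symmetric $S$, define $\cD_S(I)=0$ and $\cD_SJ(A)=-J(SA+AS)$. The maps with $\tr S=0$ form an irreducible representation of dimension $20$. The equivariant map $w$ vanishes on it, because the target of $w$ contains only representations of dimensions $1$ and $15$. For $d=4$, the spaces $W_+$, $W_0$ and $W_-$ have dimensions $84$, $90$ and $20$. This representation is therefore $W_-$, and
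\[
\{\cD_S\}=\mathbb R\Pi\oplus W_- .
\]

Two of the $J_{ab}$ anticommute if they share exactly one index, and commute otherwise. With $\bar u=\sum_au_a$, the map (\ref{spinorial}) therefore multiplies $J_{ab}$ by $-4(u_a+u_b+\bar u)$. It equals $\cD_S$ with $S={\rm diag}(4u_a+2\bar u)$. Every diagonal $S$ arises from some $u$, and every $S$ can be diagonalized in $SO(6)$. Positivity of the Kossakowski matrix is the condition $u_a+u_b\ge0$. So the dissipators in $\mathbb R\Pi\oplus W_-$ are exactly the spinorial ones, and (iii) is necessary for a topological generator with $d=4$.

\subsection{Condition (iii) gives a topological generator}

We extend to this family the polar decomposition of unital qubit channels \cite{KR}. For a real $6\times6$ matrix $G$ with $\det G>0$, define
\[
\Lambda_G(I)=I,\qquad \Lambda_GJ(A)=J(GAG^\top).
\]
The same action on covariance matrices is familiar from fermionic Gaussian maps \cite{Bravyi}. The $\Lambda_G$ form a connected group ${\cal G}$, with Lie algebra $\{\ad_X\}\oplus\mathbb R\Pi\oplus W_-$.

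Condition (iii) is invariant under local changes of basis, so we may take $\psi_0=\psi$. By Eq.~(\ref{rot}), $\tilde\rho=(\Lambda_1\otimes\Lambda_2)P$ with $\Lambda_1,\Lambda_2\in{\cal G}$. Now $(\id\otimes\Lambda)P=(\Lambda^\sharp\otimes\id)P$, where $\Lambda^\sharp(A)=[\Lambda^\dagger(A^\top)]^\top$ and $\Lambda^\dagger$ is the dual map.

The operation $\sharp$ reverses products, fixes $\Pi$ and preserves $\{\ad_X\}$. It acts on tensors as $\Upsilon\mapsto(\mathbb F\Upsilon\mathbb F)^\top$, so it also preserves $W_-$. It thus preserves ${\cal G}$, and
\[
\tilde\rho=(\Lambda_G\otimes\id)P,\qquad \Lambda_G=\Lambda_1\Lambda_2^\sharp .
\]

Write $G=OR$, with $O\in SO(6)$ and $R$ positive definite with eigenvalues $r_a$. Let $J'_{ab}$ be the matrices $J_{ab}$ rotated to an eigenbasis of $R$. Then
\[
(\Lambda_R\otimes\id)P=\frac1{16}\Big(I\otimes I+\sum_{a<b}r_ar_b\,J'_{ab}\otimes J'^\top_{ab}\Big).
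\]
Each $J'_{ab}\otimes J'^\top_{ab}$ has norm one and fixes $\psi$. A vector $(A\otimes I)\psi$ is fixed by all of them only if $A$ commutes with every $J'_{ab}$, that is, only if $A\propto I$. All coefficients $r_ar_b$ are positive, so $\psi$ is the unique leading eigenvector.

The leading eigenvector of $\tilde\rho$ is then $(\tilde V\otimes I)\psi$, where $\tilde V(s)\in SU(4)$ is the continuous lift of $O(s)$ with $\tilde V(0)=I$. This is a MES, for every duration $\tau$.

For a cyclic protocol, Eq.~(\ref{trV}) gives $\delta\phi_G=\arg\tr\tilde V(1)$. In the rotating frame the generators correspond to symmetric matrices whose norms do not depend on the driving. So $G$ is the identity plus a symmetric term of order $\tau$ plus $O(\tau^2)$, and its polar factor differs from the identity by $O(\tau^2)$. Hence $\tilde V(1)=e^{-iX}$ with $X$ traceless and of order $\tau^2$. It follows that
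\[
\delta\phi_G=\arg\tr e^{-iX}=O(\|X\|^3)=O(\tau^6),
\]
uniformly in the driving.

\subsection{Anisotropic spinorial noise is not protecting}

By Lemma~1, a protecting generator with $d=4$ satisfies (iii). Suppose that one of its dissipators, say $\cD_1$, is not depolarizing. Then $\fg$ contains $W_-\otimes\id$. Commutators of traceless symmetric matrices span all antisymmetric matrices, so $\fg$ contains $\ad_X\otimes\id$ for every traceless Hermitian $X$.

Write the leading eigenvector of $\rho$ as $(A\otimes I)\psi$, and set
\[
f(\rho)={\rm Im}\,\frac{(\tr A)^4}{\det A}.
\]
This function is smooth near $P$ and does not depend on the phase of the eigenvector. Each state in Lemma~3 is the final state of a protocol with $U(1)=I$. For such a protocol, protection and Eq.~(\ref{trV}) give $\arg\tr V(1)=0$, and hence $f=0$.

Lemma~3 now requires all derivatives of $f$ along $\ad_X\otimes\id$ to vanish at $P$. However,
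\[
f\big(e^{t\ad_X\otimes\id}P\big)={\rm Im}\,(\tr e^{-itX})^4=\frac{128}3\,t^3\tr X^3+O(t^4),
\]
and $\tr X^3\ne0$ for $X={\rm diag}(3,-1,-1,-1)$. This contradiction shows that (ii) holds, and completes the proof of the Theorem. $\square$

\end{document}
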